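\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ct}{\mathcal T}
\newcommand{\ck}{\mathcal K}
\newcommand{\cc}{\mathcal C}
\newcommand{\wck}{\widehat{\mathcal K}}
\newcommand{\ctm}{\mathcal T^{\mathrm{mass}}}
\newcommand{\bH}{\mathbf H}
\newcommand{\bm}{\mathbf m}
\newcommand{\bt}{\mathbf t}
\newcommand{\ind}{\mathbf 1}
\newcommand{\rd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\LIM}{LIM}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
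\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\title[L\'evy trees with a large total mass]{L\'evy trees with a large total mass:\\ Kesten tree and condensation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the local limit of a locally compact L\'evy tree conditioned to have a large total mass, with no regularity assumption on the branching mechanism. If the mass is conditioned to lie in $[r,r+b)$, the tree converges locally in total variation to a Kesten tree in the generic case, and to a condensation tree in the non-generic case. Condensation was an open question. If the mass is conditioned to equal $r$, convergence in distribution holds for most $r$. When the law of the mass is not purely singular, we give a necessary and sufficient condition for convergence in total variation. Some condition is needed: we construct a critical L\'evy tree whose mass has a continuous density and which collapses to its root along a sequence of masses tending to infinity.
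\end{abstract}

\maketitle

\section{Introduction}

A Bienaym\'e-Galton-Watson (BGW) tree conditioned on a large number of vertices has one of two local limits. If some exponential tilt of the offspring distribution is critical (the generic case), the limit is the tree with an infinite spine introduced by Kesten~\cite{Kesten}. Otherwise the spine is finite and ends at a vertex with infinitely many children. This condensation was found by Jonsson and Stef\'ansson~\cite{JS}. Janson~\cite{Janson} proved that the dichotomy requires no regularity of the offspring distribution, see also~\cite{AD14}.

For L\'evy trees~\cite{DLG02,DLG05}, the continuum counterparts of BGW trees, local limits are known for the conditionings by the height~\cite{AD09,Duquesne} and by the maximal size of a vertex~\cite{ADN}. Less is known for the total mass $\sigma$. He~\cite{He} proved that a critical L\'evy tree conditioned on $\sigma>r$ converges to the continuum Kesten tree, and conjectured condensation for a class of sub-critical trees. Abraham and Delmas~\cite{AD26} treated the conditioning on $\sigma=r$ in the generic case under two assumptions: $\sigma$ has a continuous density $f_\sigma$, and, after tilting to criticality, $rf_\sigma(r)$ is non-increasing. They leave condensation as an open question. For L\'evy processes with negative drift and a locally regularly varying L\'evy measure, Wu and Xu~\cite{WX1,WX2} recently obtained sharp local asymptotics for long excursions and showed that these contain one big jump.

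\medskip

Our aim is the continuum version of Janson's theorem. We only assume that the branching mechanism $\psi$ is conservative, has infinite variation and satisfies the Grey condition, as is needed to define a locally compact tree $\ct$ under the excursion measure $\N^\psi$. Extend $\psi$ to $\R$, with the value $+\infty$ where its integral diverges. Let $\theta^*$ be the point where it is minimal, and set:
\begin{equation}\label{eq:star}
\psi_*(\lambda)=\psi(\theta^*+\lambda)-\psi(\theta^*),\qquad
\alpha_*=\psi_*'(0)\ge0,\qquad \gamma=-\psi(\theta^*)\ge 0.
\end{equation}
In the \emph{generic case} $\alpha_*=0$, let $\ck^*$ be the Kesten tree of $\psi_*$. In the \emph{non-generic case} $\alpha_*>0$, let $\ck^*$ be the condensation tree of~\cite{He,ADN}. To build it, cut the spine of the Kesten tree of $\psi_*$ at an exponential height with mean $1/\alpha_*$, and graft there a L\'evy forest of infinite size.

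We use a mode of convergence which we call \emph{strong}, see Definition~\ref{def:strong}. In the generic case, every ball around the root converges in total variation. In the non-generic case, a vertex of diverging size appears. The tree with its descendants removed, together with a portion of any fixed size of the forest above it, converges in total variation.

\subsection{L\'evy trees with mass in an interval}
The first result is Theorem~\ref{theo:window}.

\begin{theo*}[Conditioning on an interval]
For every $b\in(0,+\infty]$, the L\'evy tree under $\N^\psi[\,\cdot\mid r\le\sigma<r+b]$ converges strongly to $\ck^*$ as $r\to\infty$.
\end{theo*}

The result of~\cite{He} on the mass corresponds to a critical $\psi$ and $b=+\infty$. In the non-generic case the theorem proves the expected condensation, for an arbitrary L\'evy measure.

\subsection{L\'evy trees with a given mass}
Let $\ctm_r$ be the tree conditioned on $\sigma=r$. Its law is determined only for almost every $r$, so the statements below discard a null set of masses. Let $X$ be the L\'evy process with Laplace exponent $\psi$. We summarize Theorems~\ref{theo:most} and~\ref{theo:exact} and Corollary~\ref{cor:exact}.

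\begin{theo*}[Conditioning on the exact mass]\leavevmode
\begin{enumerate}[(i)]
\item In the generic case, there is a set $\mathcal B$ with $\N^\psi[\sigma\in\mathcal B\mid r\le\sigma\le r+1]\to0$ such that $\ctm_r$ converges in distribution to $\ck^*$ as $r\to\infty$ outside $\mathcal B$.
\item Assume that $\sigma$ has a continuous density $f_\sigma$. Then, in both cases, $\ctm_r$ converges strongly to $\ck^*$ if and only if:
\[
\lim_{r\to\infty} f_\sigma(r+s)/f_\sigma(r)=\e^{-\gamma s}\quad\text{for all }s\in\R.
\]
\item In both cases, strong convergence holds as soon as $X_t$ has an integrable characteristic function for some $t>0$.
\end{enumerate}
\end{theo*}

Point (i) has an analogue in the non-generic case, and the criterion in (ii) extends to every law of $\sigma$ which is not purely singular. Integrability of the characteristic function is the usual assumption for defining excursions with a fixed duration, see~\cite{KM}. Point (iii) covers every $\psi$ with a quadratic part. It also covers $\psi(\lambda)=\alpha\lambda+\lambda^a$ with $\alpha>0$ and $1<a<2$, the non-generic example of~\cite{AD26}.

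\subsection{A counterexample}
The discrete theory suggests that the monotonicity assumption of~\cite{AD26} could simply be deleted. Theorem~\ref{theo:counter} shows that it cannot, and that the exceptional set $\mathcal B$ above is unavoidable.

\begin{theo*}[Collapse along a sequence of masses]
There is a critical $\psi$ such that $\sigma$ has a continuous density and the height of $\ctm_{r_n}$ tends to $0$ in probability along some sequence $r_n\to\infty$. The sequence can be chosen outside any given null set.
\end{theo*}

Two points are not settled here. We have no criterion for the strong convergence of $\ctm_r$ when the law of $\sigma$ is purely singular. Also, our criterion concerns strong convergence, and we do not claim that it is necessary for convergence in distribution.

The proofs rest on ratio limit theorems for the law of $\sigma$, given in Section~\ref{sec:ratio}. We start from the ratio limit theorem for random walks, which goes back to Chung and Erd\H os, Neveu~\cite{Neveu} and Stone~\cite{Stone}, and transfer it to $\sigma$ with Kendall's identity. Condensation then comes from a balance of drifts, which does not require locating the largest jump. As in~\cite{He,AD26}, only lower bounds are needed on the conditioned laws, because the limit has total mass one.

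\section{Notations}

\subsection{Real trees}
Our notation is close to that of~\cite{AD26}, but our trees carry their mass measure $\bm$. Let $\T$ be the Polish space of rooted complete locally compact measured real trees, with the local Gromov-Hausdorff-Prokhorov distance~\cite{ADH}. For $\bt\in\T$, we write $\sigma(\bt)$ for its total mass, $\bH(\bt)$ for its height and $R_h(\bt)$ for the closed ball of radius $h$ around the root. The tree $\bt\circledast(\bt',x)$ is obtained by grafting $\bt'$ at $x\in\bt$, and is pointed at $x$.

The distance between $\bt$ and $R_h(\bt)$ is at most $\e^{-h}$. So convergence in distribution of all the balls of integer radius implies convergence in distribution in $\T$, and hence for the local Gromov-Hausdorff distance used in~\cite{AD26}.

\subsection{Branching mechanism}
Let $\alpha'\in\R$, $\beta\ge0$, and let $\pi$ be a measure on $(0,\infty)$ with $\int(1\wedge z^2)\,\pi(\rd z)<\infty$. We set:
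\[
\psi(\lambda)=\alpha'\lambda+\beta\lambda^2+\int\big(\e^{-\lambda z}-1+\lambda z\ind_{\{z\le1\}}\big)\,\pi(\rd z),
\]
and we always assume:
\begin{equation}\label{eq:A}\tag{A}
\boxed{\ \beta>0\ \text{ or }\int_{(0,1)}z\,\pi(\rd z)=\infty,\qquad
\int_{0+}\frac{\rd\lambda}{|\psi(\lambda)|}=\infty,\qquad
\int^\infty\frac{\rd\lambda}{\psi(\lambda)}<\infty.\ }
\end{equation}
These are the assumptions (H0)--(H3) of~\cite{AD26}. Let $X$ be the L\'evy process with $\E[\e^{-\lambda X_t}]=\e^{t\psi(\lambda)}$. It has infinite variation, so $X_t$ has support $\R$ for every $t>0$, see~\cite[Theorem~24.10]{Sato}. Hence $\psi:\R\to(-\infty,+\infty]$ tends to $+\infty$ at $\pm\infty$. Being lower semi-continuous and strictly convex on its domain, it has a unique minimizer $\theta^*$.

The mechanism $\psi_*$ from~\eqref{eq:star} is (sub-)critical, satisfies~\eqref{eq:A}, and has L\'evy measure $\e^{-\theta^*z}\pi(\rd z)$. If $\alpha_*>0$, then $\psi_*=+\infty$ on $(-\infty,0)$, so this measure has unbounded support. The Girsanov transformation for L\'evy trees (see~\cite{AD12} and~\cite[Section~2.7]{AD26}) gives:
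\begin{equation}\label{eq:girsanov}
\ind_{\{\sigma<\infty\}}\,\N^\psi[\rd\ct]=\e^{-\gamma\sigma}\,\N^{\psi_*}[\rd\ct].
\end{equation}
We say that $\psi$ is \emph{normalized} if $\psi=\psi_*$, that is, $\inf_\R\psi=0$.

\subsection{The L\'evy tree and the Kesten tree}\label{sec:LT}
Here $\psi$ is (sub-)critical, $\alpha=\psi'(0)$ and $\N=\N^\psi$. Let $T_y$ be the first passage time of $X$ below $-y$, and $\nu_y$ its law. We use the following known facts, see~\cite{DLG02,DLG05}.

\begin{enumerate}[(i)]
\item \textbf{Mass and height.} We have $\N[1-\e^{-\lambda\sigma}]=\psi^{-1}(\lambda)$, and $(T_y)_{y\ge0}$ is a driftless subordinator with L\'evy measure $\N[\sigma\in\cdot]$. The function $c(h)=\N[\bH>h]$ satisfies $\int_{c(h)}^\infty\rd\lambda/\psi(\lambda)=h$. A \emph{forest of size $y$} is obtained by gluing at their roots the atoms of a Poisson point measure with intensity $y\N$. Its law is denoted by $\P_y$, and its mass has law $\nu_y$.

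\item \textbf{Branching property.} We have $\bm=\int_0^\infty\ell^h\,\rd h$, where the local time $\ell^h$ is carried by the vertices at height $h$. Its mass $Y_h$ is a.e.\ positive on $\{\bH>h\}$. Given $R_h(\ct)$, the sub-trees above level $h$ form a Poisson point measure with intensity $Y_h\N$.

\item \textbf{Spinal decomposition.} Let $(h_i,\ct_i)$ be the atoms of a Poisson point measure on $\R_+\times\T$ with intensity $\rd h\,\big(2\beta\N+\int z\,\pi(\rd z)\P_z\big)$. The Kesten tree $\ck$ is the half-line with each $\ct_i$ grafted at $h_i$. Keeping only $[0,h]$ and the trees grafted on it gives a tree $\wck_h$, pointed at $h$. The masses $S_h=\sigma(\wck_h)$ form a subordinator with Laplace exponent $\psi'\circ\psi^{-1}-\alpha$. By~\cite[Theorem~4.5]{DLG05}, for measurable $G\ge0$:
\begin{equation}\label{eq:spine}
\N\Big[\int\ell^h(\rd x)\,G(\ct,x)\Big]=\e^{-\alpha h}\,\E[G(\wck_h)].
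\end{equation}

\item \textbf{Pruning.} Each infinite branching point has a \emph{size}, which is the corresponding jump of $X$ and can be read from the sub-trees above it. The root of a forest of size $y$ has size $y$. Let $\Delta(\ct)<\infty$ be the largest size. For a Borel set $A$ bounded away from $0$, set $\psi_A(\lambda)=\psi(\lambda)+\int_A(1-\e^{-\lambda z})\,\pi(\rd z)$. By~\cite{ADV} (see also~\cite{ADN}), the tree under $\N$ is obtained from the tree under $\N^{\psi_A}$ by grafting the atoms of a Poisson point measure with intensity $\bm(\rd x)\int_A\pi(\rd z)\P_z$. The roots of these forests are the vertices with size in $A$ that have no strict ancestor with size in $A$. In particular:
\begin{equation}\label{eq:prune}
\N[G(\ct);\ \text{no vertex has size in }A]=\N^{\psi_A}\big[G(\ct)\,\e^{-\pi(A)\sigma}\big].
\end{equation}
\end{enumerate}

\subsection{Strong local convergence}\label{sec:strong}
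In this section, $\ck$, $S$ and $\P_y$ refer to $\psi_*$. In the non-generic case, let $E$ be exponential with mean $1/\alpha_*$ and let $\mathcal F_M$ be a forest of size $M$, with $\ck$, $E$ and $\mathcal F_M$ independent. We set:
\[
\cc_M=\wck_E\circledast(\mathcal F_M,E).
\]
The condensation tree $\ck^*$ is the increasing union of the $\cc_M$. It is not locally compact, so we compare a tree with it after thinning its large vertex.

Let $0<M<\delta$. Let $A_\delta$ be the event that some vertex $x_\delta$, with size $z>\delta$, is an ancestor of all the vertices with size larger than $\delta$. On $A_\delta$, keep each sub-tree above $x_\delta$ independently with probability $M/z$, and delete the others. Call $W_{\delta,M}(\ct)$ the resulting tree, pointed at $x_\delta$. Outside $A_\delta$, let $W_{\delta,M}(\ct)$ be a cemetery point $\dagger$.

The following notation lets us treat both cases together. The parameters $h$, $M$ and $\delta$ are positive integers.
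\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|ccccc}
 &\xi(\ct)&\xi^*&\Sigma&\Omega_\delta&\LIM\\ \hline
\text{generic}&R_h(\ct)&R_h(\ck)&S_h&\text{sure event}&\limsup_r\\
\text{non-generic}&W_{\delta,M}(\ct)&\cc_M&\sigma(\cc_M)&\{\Delta(\wck_E)\le\delta\}&\limsup_\delta\limsup_r
\end{array}
\]
We write $\xi$ for $\xi(\ct)$ and set $\eps_\delta=1-\P(\Omega_\delta)$. By~\eqref{eq:spine}, the law of $\wck_E$ is $\alpha_*\N^{\psi_*}[\rd\ct]\,\bm(\rd x)$. Hence $\eps_\delta\to0$ as $\delta\to\infty$.

\begin{defi}[Strong convergence]\label{def:strong}
Random trees $\ct_r$ converge strongly to $\ck^*$ as $r\to\infty$ if $\LIM\dtv(\xi(\ct_r),\xi^*)=0$ for every $h$ in the generic case, and for every $M$ in the non-generic case.
\end{defi}

Here $\dtv$ is the total variation distance between the laws. In the non-generic case, the definition is modelled on those of~\cite{Janson,ADN}. We shall use the following elementary fact. If $D\ge0$ is a random variable and $\E[G(\xi)]\ge\E[G(\xi^*)D]$ for all measurable $G\ge0$, then:
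\begin{equation}\label{eq:scheffe}
\dtv(\xi,\xi^*)\le\E[(1-D)_+].
\end{equation}

Finally, for every $\psi$ we set:
\[
\mu(\rd r)=\N^{\psi_*}[\sigma\in\rd r]=\e^{\gamma r}\,\N^\psi[\sigma\in\rd r],\qquad
\omega(r)=\mu([r,r+1]).
\]

\section{Ratio limit theorems}\label{sec:ratio}

\subsection{The estimates}
In this section $\psi$ is normalized and $\alpha=\alpha_*$. For $y\ge0$ and $0\le M<\delta$, set:
\[
a(t)=\P(0<X_t<1),\quad U(\rd r)=r\mu(\rd r),\quad U_y=U*\nu_y,\quad
\Gamma_{\delta,M}=\int_{(\delta,\infty)}\pi(\rd z)\,\nu_{z-M}.
\]

\begin{prop}[Ratio limits]\label{prop:ratio}
Let $I$ be a bounded interval with length $|I|>0$. As $r\to\infty$:
\begin{enumerate}[(i)]
\item $a(r)=\e^{-o(r)}$, and $\P(X_{r+s}\in I)\sim|I|\,a(r)$ locally uniformly in $s\in\R$.
\item $U(r+I)\sim|I|\,a(r)$. Hence $\omega(r)\sim a(r)/r$ and $\mu(r+I)\sim|I|\,\omega(r)$.
\item If $\alpha>0$ and $0\le M<\delta$, then $\liminf\Gamma_{\delta,M}(r+I)/\omega(r)\ge\alpha|I|$.
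\end{enumerate}
\end{prop}

Point (i) is a form of the classical ratio limit theorem~\cite{Neveu,Stone}. We include a proof by the usual exchangeability argument.

We first record some identities. Integrating~\eqref{eq:spine} in $h$ gives $U=\int_0^\infty\e^{-\alpha h}\P(S_h\in\cdot)\,\rd h$. Also $S_h$ is distributed as $T_{V_h}$, where $V$ is an independent subordinator with Laplace exponent $\psi'-\alpha$. As $\psi'(\infty)=\infty$, we have $V_h>0$ a.s. Thus, for $h>0$:
\begin{equation}\label{eq:excessive}
U\ge\e^{-\alpha h}\,\P(S_h\in\cdot)*U=\e^{-\alpha h}\,\E[U_{V_h}].
\end{equation}
Differentiating $\E[\e^{-\lambda T_y}]=\e^{-y\psi^{-1}(\lambda)}$ in $\lambda$ gives $t\,\nu_y(\rd t)=y\,U_y(\rd t)$. So Kendall's identity~\cite[Corollary~VII.3]{Bertoin} reads, on $(0,\infty)^2$:
\begin{equation}\label{eq:kendall}
\frac ty\,\nu_y(\rd t)\,\rd y=U_y(\rd t)\,\rd y=\P(-X_t\in\rd y)\,\rd t.
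\end{equation}
Suppose that $X_t$ has a density $p_t(x)$ which is continuous on $(t_0,\infty)\times[-1,0]$. Averaging~\eqref{eq:kendall} over $y\in(0,\eta)$ and letting $\eta\to0$ then gives:
\begin{equation}\label{eq:density}
\mu(\rd t)=t^{-1}p_t(0)\,\rd t\quad\text{on }(t_0,\infty).
\end{equation}

\subsection{Proof of Proposition~\ref{prop:ratio}}
By monotonicity it is enough to consider open intervals. All intervals below are bounded, open and non-empty.

\medskip\noindent\emph{Step 1: $\P(X_t\in J)=\e^{-o(t)}$ for every interval $J$.}
Let $\eps\in(0,1/2)$. Cram\'er's theorem on $\R$ needs no moment assumption~\cite[Theorem~2.2.3]{DZ}, and its rate function at $0$ is $-\inf\psi=0$. So $\P(|X_n|<\eps n)=\e^{-o(n)}$.

Let $c>0$ be a lower bound for both probabilities $\P(\pm X_1\in(1/2,3/2))$. Start from a point of $[-\eps n,\eps n]$ and make $\lceil2\eps n\rceil$ such steps, each towards the origin. This leads to $[-3/2,3/2]$. The function $(s,x)\mapsto\P(x+X_s\in J)$ is positive and lower semi-continuous, so it is at least some $c'>0$ on $[1,3]\times[-3/2,3/2]$. Take the largest $n$ with $n+\lceil2\eps n\rceil\le t-1$. Then $\P(X_t\in J)\ge c'c^{\lceil2\eps n\rceil}\P(|X_n|<\eps n)$. Let $t\to\infty$, then $\eps\to0$.

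\medskip\noindent\emph{Step 2: proof of (i).}
Fix $s>0$ and let $n=\lfloor t/s\rfloor$. Given $X_t\in J$, the first $n$ increments of $X$ of duration $s$ are exchangeable. Apply Hoeffding's inequality to the fraction of them which fall in a Borel set $B$. For every $\eps>0$ we get:
\[
\big|\P(X_s\in B\mid X_t\in J)-\P(X_s\in B)\big|\le\eps+\frac{2\e^{-2n\eps^2}}{\P(X_t\in J)}\cdot
\]
By Step 1, the left-hand side tends to $0$ uniformly in $B$. In other words, the function $y\mapsto\P(X_{t-s}\in J-y)/\P(X_t\in J)$ tends to $1$ in $L^1(\P(X_s\in\rd y))$. Since $X_s$ has full support, any given interval contains points $y_t$ with:
\[
\P(X_{t-s}\in J-y_t)\sim\P(X_t\in J).
\]
It follows that, for $s\neq0$ and intervals with $|J|<|J'|$:
\begin{equation}\label{eq:compare}
\limsup_{t\to\infty}\frac{\P(X_{t+s}\in J)}{\P(X_t\in J')}\le1.
\end{equation}
Using an interval of intermediate length, this also holds for $s=0$.

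Now let $J,J'$ be arbitrary, and let $p,q$ be integers with $|J|/p<|J'|/q$. Cover $J$ by $p$ intervals shorter than $|J'|/q$, and take $q$ disjoint intervals of length $|J'|/q$ in $J'$. By~\eqref{eq:compare} for these pieces, the $\limsup$ for $J,J'$ is at most $p/q$. So it is at most $|J|/|J'|$. By symmetry the ratio converges to $|J|/|J'|$. Local uniformity in $s$ follows from the uniform convergence theorem~\cite[Theorem~1.2.1]{BGT}.

\medskip\noindent\emph{Step 3: proof of (ii).}
Let $I^+$ and $I^-$ be the interval $I$ enlarged and shrunk by $\eps$ at both ends. Let $\kappa=\P(T_\eta<\eps)$, which tends to $1$ as $\eta\to0$. For $0\le y'\le y\le y'+\eta$ we have:
\begin{equation}\label{eq:mono}
U_y(r+I)\ge\kappa\,U_{y'}(r+I^-),\qquad \nu_y(r+I)\ge\kappa\,\nu_{y'}(r+I^-).
\end{equation}
By~\eqref{eq:kendall} and (i), $\int_JU_y(r+I)\,\rd y\sim|J|\,|I|\,a(r)$ for every interval $J\subset(0,\infty)$. Therefore:
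\[
\kappa\,U(r+I)\le\frac1\eta\int_0^\eta U_y(r+I^+)\,\rd y\sim|I^+|\,a(r),
\]
and, for $y>\eta$:
\[
U_y(r+I)\ge\frac\kappa\eta\int_{y-\eta}^yU_{y'}(r+I^-)\,\rd y'\sim\kappa\,|I^-|\,a(r).
\]
Let $\eta\to0$, then $\eps\to0$. We get $\limsup U(r+I)/a(r)\le|I|$, and $\liminf U_y(r+I)/a(r)\ge|I|$ for every $y>0$. By~\eqref{eq:excessive} and Fatou's lemma, $\liminf U(r+I)/a(r)\ge\e^{-\alpha h}|I|$. Let $h\to0$.

\medskip\noindent\emph{Step 4: proof of (iii).}
Let $J=(M,M+\eta)$ and $\delta'>\max(\delta,M+\eta)$. Let $L_t$ be the sum of the jumps of $X$ larger than $\delta'$ up to time $t$. The L\'evy process $X-L$ has bounded jumps, and its mean at time $1$ is $-\alpha-\int_{(\delta',\infty)}z\,\pi(\rd z)<-\alpha$. So $\P(X_t-L_t\ge-\alpha t)\le\e^{-ct}$ for some $c>0$. If $X_t\in J$ and $X_t-L_t<-\alpha t$, then $L_t\ge\alpha t$. The Mecke formula and (i) now give:
\begin{equation}\label{eq:balance}
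\begin{split}
\int_{(\delta',\infty)}z\,\pi(\rd z)\,\P(X_t+z\in J)&=\frac1t\,\E[L_t;\,X_t\in J]\\
&\ge\alpha\big(\P(X_t\in J)-\e^{-ct}\big)\sim\alpha\eta\,a(t).
\end{split}
\end{equation}
For $z>\delta'$, by~\eqref{eq:mono} and~\eqref{eq:kendall}:
\begin{align*}
\nu_{z-M}(r+I)&\ge\frac\kappa\eta\int_{z-M-\eta}^{z-M}\nu_y(r+I^-)\,\rd y
=\frac\kappa\eta\int_{r+I^-}\E[-X_t;\,X_t+z\in J]\,\frac{\rd t}t\\
&\ge\frac\kappa\eta\Big(1-\frac{M+\eta}{\delta'}\Big)\int_{r+I^-}z\,\P(X_t+z\in J)\,\frac{\rd t}t\cdot
\end{align*}
Integrate against $\pi(\rd z)$ on $(\delta',\infty)$, and use~\eqref{eq:balance} and $\omega(r)\sim a(r)/r$. We obtain:
\[
\liminf_{r\to\infty}\frac{\Gamma_{\delta,M}(r+I)}{\omega(r)}\ge\kappa\Big(1-\frac{M+\eta}{\delta'}\Big)\,\alpha\,|I^-|.
\]
Let $\delta'\to\infty$, then $\eta\to0$, then $\eps\to0$. \qed

\section{L\'evy tree with mass in an interval}

\subsection{Convergence and condensation}

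\begin{theo}[Local limit for the conditioning on an interval]\label{theo:window}
Assume~\eqref{eq:A} and let $b\in(0,+\infty]$. The tree $\ct$ under $\N^\psi[\,\cdot\mid r\le\sigma<r+b]$ converges strongly to $\ck^*$ as $r\to\infty$.
\end{theo}

\begin{rem}[The non-generic case as a coupling]
A diagonal argument gives $M_r<\delta_r$, both tending to infinity, and a coupling with the following property. With probability tending to $1$, the conditioned tree is $\cc_{M_r}$ with further sub-trees grafted at $E$, and this vertex has size larger than $\delta_r$. In particular, the height of the condensation vertex is asymptotically exponential with mean $1/\alpha_*$.
\end{rem}

The link with Section~\ref{sec:ratio} is the next lemma.

\begin{lem}\label{lem:minor}
Let $\psi$ be normalized, and let $G,\phi\ge0$ be measurable. In the generic case, for $L\ge h$:
\begin{equation}\label{eq:gen}
\N\big[\sigma\,G(\xi)\,\phi(\sigma)\big]\ge\E\Big[G(\xi^*)\int U(\rd s)\,\phi(S_L+s)\Big].
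\end{equation}
In the non-generic case, for $M<\delta$:
\begin{equation}\label{eq:nongen}
\N\big[G(\xi)\,\phi(\sigma);\,A_\delta\big]=\frac1\alpha\,\E\Big[\ind_{\Omega_\delta}\,G(\xi^*)\int\Gamma_{\delta,M}(\rd s)\,\phi(\Sigma+s)\Big].
\end{equation}
\end{lem}

\begin{proof}
By~\eqref{eq:spine}, the left-hand side of~\eqref{eq:gen} equals $\int_0^\infty\E[G(R_h(\wck_l))\phi(S_l)]\,\rd l$. Keep only $l\ge L$. Then $R_h(\wck_l)=R_h(\ck)$, and $S_l-S_L$ is independent of $\wck_L$. This gives~\eqref{eq:gen}.

For~\eqref{eq:nongen}, use the pruning decomposition with $A=(\delta,\infty)$. The event $A_\delta$ means that exactly one forest is grafted. If this forest has size $z$, thinning splits it into independent forests of sizes $M$ and $z-M$. By~\eqref{eq:prune}, the left-hand side of~\eqref{eq:nongen} thus equals:
\begin{equation}\label{eq:nongen2}
\N\Big[\ind_{\{\Delta\le\delta\}}\int\bm(\rd x)\,\P_M(\rd\mathcal F)\,\Gamma_{\delta,M}(\rd s)\;G\big(\ct\circledast(\mathcal F,x)\big)\,\phi\big(\sigma+\sigma(\mathcal F)+s\big)\Big].
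\end{equation}
Now recall that $\wck_E$ has law $\alpha\N[\rd\ct]\,\bm(\rd x)$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:window}}
First let $\psi$ be normalized and let $I$ be a bounded interval of positive length. Lemma~\ref{lem:minor} gives $\N[G(\xi)\mid\sigma\in r+I]\ge\E[G(\xi^*)D_r]$, where:
\[
D_r=\frac{U(r-\Sigma+I)}{(r+\sup I)\,\mu(r+I)}\qquad\text{or}\qquad
D_r=\ind_{\Omega_\delta}\,\frac{\Gamma_{\delta,M}(r-\Sigma+I)}{\alpha\,\mu(r+I)},
\]
in the generic and the non-generic case respectively. Apply Proposition~\ref{prop:ratio} to the intervals $I$ and $I-\Sigma$. It shows that $\liminf_rD_r\ge\ind_{\Omega_\delta}$ a.s. By~\eqref{eq:scheffe} and Fatou's lemma:
\begin{equation}\label{eq:window}
\limsup_{r\to\infty}\dtv\big(\N[\xi\in\cdot\mid\sigma\in r+I],\,\xi^*\big)\le\eps_\delta.
\end{equation}

Now let $\psi$ and $b$ be arbitrary. Cut $[r,r+b)$ into intervals $[r',r'+b')$ of a fixed small length $b'$. The conditioned law is a mixture of the laws $\N^\psi[\,\cdot\mid r'\le\sigma<r'+b']$ with $r'\ge r$. By~\eqref{eq:girsanov}, each of these is within total variation distance $\gamma b'$ of the same law for $\psi_*$. So the $\limsup$ of the distance to $\xi^*$ is at most $\eps_\delta+\gamma b'$. Let $b'\to0$ and $\delta\to\infty$. \qed

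\section{L\'evy tree with a given mass}

\subsection{Convergence for the conditioning by the total mass}
Fix a regular version $\N_r$ of $\N^\psi[\,\cdot\mid\sigma=r]$, and let $\ctm_r$ have law $\N_r$. By~\eqref{eq:girsanov}, it is also a version for $\psi_*$. So in the proofs we take $\psi$ normalized. A \emph{null set} is a set which is negligible for both $\mu$ and the Lebesgue measure.

\begin{theo}[Convergence for most masses]\label{theo:most}
Assume~\eqref{eq:A}. For every $h$ (resp.\ $M$) and every measurable $G$ with values in $[0,1]$:
\begin{equation}\label{eq:most}
\LIM\ \frac1{\omega(r)}\int_{[r,r+1]}\big|\N_t[G(\xi)]-\E[G(\xi^*)]\big|\,\mu(\rd t)=0.
\end{equation}
In the generic case, there is a Borel set $\mathcal B$ with $\mu(\mathcal B\cap[r,r+1])=o(\omega(r))$ such that $\ctm_r$ converges in distribution to $\ck^*$ in $\T$ as $r\to\infty$ outside $\mathcal B$.
\end{theo}

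Let $f$ be the density of the absolutely continuous part of $\mu$. We give it the value $+\infty$ on a Lebesgue-negligible set carrying the singular part. We set:
\[
\chi(r)=f(r)/\omega(r).
\]

\begin{theo}[Criterion for strong convergence]\label{theo:exact}
Assume~\eqref{eq:A} and that $\mu$ is not purely singular. There is a null set $\mathcal N$ such that, for every sequence $r_n\to\infty$ outside $\mathcal N$:
\begin{enumerate}[(i)]
\item $\liminf_n\chi(r_n)\ge1$;
\item $\ctm_{r_n}$ converges strongly to $\ck^*$ if and only if $\chi(r_n)\to1$.
\end{enumerate}
\end{theo}

So the only obstruction is the presence of upward spikes in the density.

\begin{cor}[Sufficient conditions]\label{cor:exact}
Assume~\eqref{eq:A}. In each of the following cases, $\ctm_r$ converges strongly to $\ck^*$ as $r\to\infty$ outside a null set.
\begin{enumerate}[(a)]
\item Near infinity, $\mu$ has a positive density $f$, and $f(r+s)/f(r)\to1$ for all $s\in\R$.
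\item Near infinity, $\mu$ has a density $f$, and $r^pf(r)$ is monotone for some $p\in\R$.
\item $\int_\R|\E[\e^{iuX_t}]|\,\rd u<\infty$ for some $t>0$.
\end{enumerate}
If $\mu$ has a continuous density near infinity, then (a) is also necessary.
\end{cor}

\begin{rem}[On the conditions]
Since $1-\cos x\ge x^2/3$ on $[-1,1]$, condition (c) holds if $\beta>0$ or if:
\[
\liminf_{\eps\to0}\ \frac1{\eps^2\log(1/\eps)}\int_{(0,\eps]}z^2\,\pi(\rd z)>0.
\]
The setting of~\cite{AD26} is the generic case of (b), with $p=1$ and $f$ continuous and $rf(r)$ non-increasing on all of $(0,\infty)$. For the version of $\N_r$ built there, the inequality $\N_r[G(\xi)]\ge\E[G(\xi^*)\,u(r-S_h)/u(r)]$ holds for every $r$, where $u(r)=rf(r)\ind_{\{r>0\}}$. So for that version, in the generic case, (a) and~\eqref{eq:scheffe} give strong convergence without removing a null set.
\end{rem}

\subsection{Proof of Theorem~\ref{theo:most}}
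Set $q=\E[G(\xi^*)]$ and $\mu_G=\N[G(\xi);\,\sigma\in\cdot]$, so that $\mu_G+\mu_{1-G}=\mu$. Let $\eps\in(0,1)$. For all large $\delta$, we shall find a measure $\mu'$ such that:
\begin{equation}\label{eq:mu'}
\mu_G\ge q\mu',\qquad\mu_{1-G}\ge(1-q)\mu',\qquad\liminf_{r\to\infty}\frac{\mu'([r,r+1])}{\omega(r)}\ge(1-\eps)^2.
\end{equation}
This proves~\eqref{eq:most}. Indeed, $\mu_G-q\mu=(1-q)(\mu_G-q\mu')-q(\mu_{1-G}-(1-q)\mu')$, so its total variation measure is at most $\mu-\mu'$.

\medskip\noindent\emph{Generic case.}
The variable $\Xi_1=G(\xi^*)$ is a function of the trees grafted on $[0,h]$. Let $\Xi_i$ be the same function of the trees grafted on $((i-1)h,ih]$, and let $\Xi_i'=1-\Xi_i$. Consider the event:
\begin{equation}\label{eq:good}
O=\Big\{\frac1n\sum_{i=1}^n\Xi_i\ge(1-\eps)q\quad\text{and}\quad\frac1n\sum_{i=1}^n\Xi_i'\ge(1-\eps)(1-q)\Big\}.
\end{equation}
By the law of large numbers, we can choose $n$ with $\P(O)\ge1-\eps$. The measure $\E[\Xi_i;\,S_{nh}\in\cdot]$ is the same for all $i\le n$. Averaging over $i$, it is at least $(1-\eps)q\,\P(O;\,S_{nh}\in\cdot)$, and similarly for $\Xi_i'$. Use~\eqref{eq:gen} with $L=nh$. The first two inequalities in~\eqref{eq:mu'} then hold for:
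\[
\mu'(\rd t)=(1-\eps)\,t^{-1}\big(\P(O;\,S_{nh}\in\cdot)*U\big)(\rd t).
\]
The third follows from Proposition~\ref{prop:ratio}~(ii) and Fatou's lemma.

\medskip\noindent\emph{Non-generic case.}
Let $\mathcal F^1,\widetilde{\mathcal F}^1,\mathcal F^2,\widetilde{\mathcal F}^2,\dots$ be independent forests of size $M$. For $\delta_0>0$, sum over the trees $\bt$ of $\mathcal F^i$ to define:
\[
\Xi_i=\frac\alpha M\sum_{\bt\in\mathcal F^i}\ind_{\{\Delta(\bt)\le\delta_0\}}\int_\bt\bm(\rd x)\,G\big(\bt\circledast(\widetilde{\mathcal F}^i,x)\big).
\]
Define $\Xi_i'$ in the same way from $1-G$. Then $\E[\Xi_i]=\E[G(\xi^*);\Omega_{\delta_0}]$, and similarly for $\Xi'_i$. So we can choose $\delta_0$, and then $n$, such that the event $O$ of~\eqref{eq:good} has probability at least $1-\eps$.

Let $\Sigma_n$ be the total mass of the first $2n$ forests, and let $\delta>\max(\delta_0,2nM)$. We have $\Gamma_{\delta,M}=\nu_{(2n-1)M}*\Gamma_{\delta,2nM}$. So~\eqref{eq:nongen2} and the Mecke formula for $\mathcal F^i$ give, for each $i\le n$:
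\[
\mu_G\ge\alpha^{-1}\,\E[\Xi_i;\,\Sigma_n\in\cdot]*\Gamma_{\delta,2nM},
\]
and similarly for $\mu_{1-G}$. Average over $i$ and use Proposition~\ref{prop:ratio}~(iii). We get~\eqref{eq:mu'} with $\mu'=(1-\eps)\,\alpha^{-1}\,\P(O;\,\Sigma_n\in\cdot)*\Gamma_{\delta,2nM}$.

\medskip\noindent\emph{The exceptional set.}
In the generic case, take a countable convergence-determining family of continuous functions $\T\to[0,1]$. Compose them with the maps $R_h$ for integer $h$, and enumerate the result as $(G_j)_{j\ge1}$. Let $D(t)=\sum_j2^{-j}|\N_t[G_j]-\E[G_j(\ck)]|$. By~\eqref{eq:most}, $e_n=\omega(n)^{-1}\int_{[n,n+1)}D\,\rd\mu$ tends to $0$. By Markov's inequality, the set $\mathcal B=\bigcup_n\{t\in[n,n+1):D(t)>\sqrt{e_n}\}$ has the required properties. \qed

\subsection{Proof of Theorem~\ref{theo:exact}}
Let $C_c^+$ be the set of non-zero, non-negative continuous functions on $\R$ with compact support.

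\begin{lem}[Smoothing]\label{lem:smooth}
Let $\Lambda$ be a Radon measure on $\R$ and $v$ a positive function. Below, $I$ ranges over all bounded intervals of positive length.
\begin{enumerate}[(i)]
\item Assume that $\mu$ is not purely singular. For every $y>0$, there is $k\in C_c^+$ with $k(s)\,\rd s\le\nu_y(\rd s)$. By taking $y$ large, $\int k$ can be made arbitrarily close to $1$. The same holds with the law of $S_y$ in place of $\nu_y$.
\item Let $k\in C_c^+$. If $\liminf_r\Lambda(r+I)/v(r)\ge c|I|$ for all $I$, then $\liminf_rk*\Lambda(r)/v(r)\ge c\int k$.
\item Let $k\in C_c^+$. If, for all $I$, the limit points of $(|I|v(r))^{-1}\int_{r+I}k*\Lambda$ as $r\to\infty$ lie in a compact interval $[c_1,c_2]$, then so do those of $k*\Lambda(r)/v(r)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Take a non-zero bounded function $k_0\ge0$ with compact support such that $k_0(s)\,\rd s\le\mu(\rd s)$. Then $T_y$ is the sum of a compound Poisson variable with L\'evy measure $yk_0(s)\,\rd s$ and an independent variable. Consider the event that the former has at least two jumps. Its probability is positive and tends to $1$ as $y\to\infty$. On this event, the law of $T_y$ is the convolution of $k_0*k_0\in C_c^+$ with a finite measure, so it has a continuous density. Multiply this density by a cut-off function. For $S_y$, argue conditionally on $V_y$, which is positive and tends to infinity.

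(ii) Approximate $k$ from below by step functions.

(iii) If $J$ is a bounded interval and $J+\supp k\subset I$, then $\Lambda(r+J)\int k\le\int_{r+I}k*\Lambda$. So $\Lambda(r+J)=O(v(r))$ for every $J$. By uniform continuity of $k$:
\[
\lim_{\eta\to0}\ \limsup_{r\to\infty}\ \sup_{|x|\le\eta}\frac{|k*\Lambda(r+x)-k*\Lambda(r)|}{v(r)}=0.
\]
Take $I=(0,\eta)$ and let $\eta\to0$.
\end{proof}

The proof of the theorem uses countably many values of the parameters and countably many functions $k$. We let $\mathcal N$ be the union of the null sets that appear.

\medskip\noindent\emph{Point (i) and sufficiency.}
Let $\eps>0$. Choose $y$ and $k$ as in Lemma~\ref{lem:smooth}~(i), with $\int k\ge1-\eps$. In the generic case, we take $k$ below the law of $S_y$, and~\eqref{eq:excessive} gives $U\ge k*U$. In the non-generic case, we have $\Gamma_{\delta,M}=\nu_y*\Gamma_{\delta,M+y}\ge k*\Gamma_{\delta,M+y}$ for $\delta>M+y$.

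Insert these bounds in Lemma~\ref{lem:minor} and disintegrate with respect to $\sigma$. Outside a null set, and simultaneously for all $G\ge0$, we get:
\begin{equation}\label{eq:lower}
\N_r[G(\xi)]\ge\frac1{\chi(r)}\,\E[G(\xi^*)D_r]\qquad\text{and}\qquad\chi(r)\ge\E[D_r],
\end{equation}
where, in the two cases:
\[
D_r=\frac{k*U(r-\Sigma)}{r\,\omega(r)}\qquad\text{or}\qquad
D_r=\ind_{\Omega_\delta}\,\frac{k*\Gamma_{\delta,M+y}(r-\Sigma)}{\alpha\,\omega(r)}\cdot
\]
(The second inequality in~\eqref{eq:lower} is the case $G=1$. It shows that $\chi(r)>0$ for large $r$. Both inequalities are trivial where $\chi=+\infty$.) By Proposition~\ref{prop:ratio} and Lemma~\ref{lem:smooth}~(ii), $\liminf_rD_r\ge(1-\eps)\ind_{\Omega_\delta}$ a.s. Fatou's lemma gives $\liminf_n\chi(r_n)\ge(1-\eps)(1-\eps_\delta)$, which proves (i). If $\chi(r_n)\to1$, then~\eqref{eq:scheffe} gives:
\[
\limsup_n\dtv\big(\xi(\ctm_{r_n}),\xi^*\big)\le\eps+\eps_\delta.
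\]
Letting $\delta\to\infty$ and $\eps\to0$ proves strong convergence.

\medskip\noindent\emph{Necessity.}
We first construct $G$ with values in $[0,1]$, not depending on $\delta$, with two properties. First, $q=\E[G(\xi^*)]>0$. Second, $\N[G(\xi);\,\sigma\in\cdot]$ has a density of the form $k*\Lambda$, with $k\in C_c^+$ and $\Lambda$ a finite measure.

In the generic case, $\N[\bH<h_0;\,\sigma\in\cdot]$ is not purely singular for some integer $h_0$. So there is a bounded set $B$ such that, with $\mathcal S=\{\bH<h_0,\,\sigma\in B\}$, the measure $\N[\mathcal S;\,\sigma\in\cdot]$ has a non-zero bounded density $k_0$. Let $G$ be the indicator that exactly two sub-trees above level $1$ belong to $\mathcal S$. It is a function of $R_h(\ct)$ for $h=h_0+1$. By the branching property, the second property holds with $k=k_0*k_0$. By~\eqref{eq:spine}, $q=\N[Y_hG]$. This is positive because, given $R_1(\ct)$, the sub-trees in $\mathcal S$ are independent of those with height larger than $h_0$.

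In the non-generic case, take $M=1$ and $k\in C_c^+$ with $k(s)\,\rd s\le\nu_1(\rd s)$. Write $k(s)\,\rd s=g(s)\,\nu_1(\rd s)$ with $0\le g\le1$. Let $G$ be $g$ evaluated at the mass above the pointed vertex, with $G(\dagger)=0$. Then $q=\int k$, and the second property follows from~\eqref{eq:nongen2}.

By~\eqref{eq:window}, Proposition~\ref{prop:ratio}~(ii) and Lemma~\ref{lem:smooth}~(iii), all limit points of $k*\Lambda(r)/\omega(r)$ lie in $[q-\eps_\delta,q+\eps_\delta]$. For large $r$ outside a null set:
\[
\N_r[G(\xi)]=\frac1{\chi(r)}\cdot\frac{k*\Lambda(r)}{\omega(r)}\cdot
\]
If $\ctm_{r_n}$ converges strongly, then $\LIM|\N_{r_n}[G(\xi)]-q|=0$. Letting $\delta\to\infty$, we conclude that $\chi(r_n)\to1$. \qed

\subsection{Proof of Corollary~\ref{cor:exact}}
In each case we check that $\chi(r)\to1$. Under (a), this follows from the uniform convergence theorem. Under (b), $r^pf(r)$ lies between $\int_{r-1}^rt^pf(t)\,\rd t$ and $\int_r^{r+1}t^pf(t)\,\rd t$. Both are equivalent to $r^p\omega(r)$ by Proposition~\ref{prop:ratio}~(ii).

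Assume (c). We have $-\log|\E[\e^{iuX_1}]|=\beta u^2+\int(1-\cos uz)\,\pi(\rd z)$. The jumps larger than $1$ contribute a bounded amount, and $\e^{-\theta^*z}$ is bounded below on $(0,1]$. So (c) also holds for $\psi_*$, at some time $s$, and we take $\psi$ normalized. For $t\ge s$, the variable $X_t$ has a density $p_t(x)$ which is jointly continuous and bounded by a constant $C$.

For $t\ge2s$, set $n=\lfloor t/s\rfloor-1$ and $\widetilde\P=p_{t-ns}(-X_{ns})\cdot\P$. This measure has mass $p_t(0)$ and is at most $C\P$. Under it, the first $n$ increments of duration $s$ are exchangeable. Let $J=(-1,1)$ and $q=\P(X_s\in J)>0$. Hoeffding's inequality gives, for every $\eps>0$:
\[
\big|\widetilde\P(X_s\in J)-q\,p_t(0)\big|\le\eps\,p_t(0)+2C\e^{-2n\eps^2}.
\]
On the other hand, $\widetilde\P(X_s\in J)=\E[(p_s\ind_J)(-X_{t-s})]\sim q\,a(t)$ by Proposition~\ref{prop:ratio}~(i). Since $a(t)=\e^{-o(t)}$, we get $p_t(0)\sim a(t)$. By~\eqref{eq:density}, $f(t)\sim\omega(t)$.

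Finally, suppose that $f$ is continuous near infinity and that strong convergence holds outside a null set. Then $\chi\to1$ along a dense set by Theorem~\ref{theo:exact}, hence everywhere by continuity. As $\omega(r+s)\sim\omega(r)$, this gives (a). \qed

\section{A L\'evy tree which collapses under the conditioning}

\subsection{The example}

\begin{theo}[A continuous density is not enough]\label{theo:counter}
There is a critical $\psi$ satisfying~\eqref{eq:A}, with $\int z^2\,\pi(\rd z)<\infty$, such that $\sigma$ has a continuous density on $(0,\infty)$ and the following holds. For some intervals $B_n$ with $\inf B_n\to\infty$:
\begin{equation}\label{eq:collapse}
\lim_{n\to\infty}\N^\psi[\bH>h\mid\sigma\in B_n]=0\quad\text{for every }h>0.
\end{equation}
Consequently, for every version of $\N_r$, there are $r_n\to\infty$, outside any given null set, such that $\bH(\ctm_{r_n})\to0$ in probability.
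\end{theo}

The last claim follows from~\eqref{eq:collapse} by choosing $r_n\in B_n$ with $\N_{r_n}[1\wedge\bH]\le\N^\psi[1\wedge\bH\mid\sigma\in B_n]$.

Set $l_0=10$ and $l_{n+1}=\e^{l_n}$. For $n\ge1$, let:
\[
z_n=l_n^{-4},\qquad w_n=l_{n+1}^{-1},\qquad y_n=2n\,l_{n-1}^2,\qquad\eta_n=l_{n+1}^{-1/2}.
\]
With $\mathrm{Unif}$ denoting the uniform probability measure, the $n$-th \emph{layer} is:
\[
\pi_n=l_n^6\;\mathrm{Unif}[z_n,z_n+w_n]+l_n^{-1}\;\mathrm{Unif}[y_n,y_n+\eta_n].
\]
We call its two parts the \emph{small} and the \emph{large} jumps. All these intervals are disjoint. The density of $\pi_n$, also denoted by $\pi_n$, is at most $l_n^6\e^{l_n}$. We take $\pi=\sum_n\pi_n$ and:
\[
\psi(\lambda)=\int(\e^{-\lambda z}-1+\lambda z)\,\pi(\rd z).
\]

Lacunary L\'evy measures were used by Orey~\cite{Orey} to produce irregular laws. Here, sums of small jumps of layer $n$ lie very close to a lattice. So, as long as no earlier layer has jumped, the density of $X_t$ has very high peaks. These drift to $-\infty$ too fast to be seen at the origin, except that one large jump brings them back at a time close to $2n$.

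\subsection{Proof of Theorem~\ref{theo:counter}}
Throughout, $n$ is large enough.

\medskip\noindent\emph{Step 1: the assumptions.}
The measure $\pi$ has a finite second moment and $\int_{(0,1)}z\,\pi(\rd z)=\infty$. The mechanism $\psi$ is critical, hence conservative and normalized. Since $\e^{-x}-1+x\ge x/\e$ for $x\ge1$, we have $\psi(\lambda)\ge\lambda l_k^2/\e$ for $\lambda\ge1/z_k$. As $\log(1/z_{k+1})=4l_k$, we get:
\begin{equation}\label{eq:grey}
\int_{1/z_n}^\infty\frac{\rd\lambda}{\psi(\lambda)}\le\sum_{k\ge n}\frac{4\e}{l_k}\xrightarrow[n\to\infty]{}0.
\end{equation}
So~\eqref{eq:A} holds.

Let $\lambda_n\sim l_{n-1}^6$ be the total mass of the layers $k<n$. Let $\mathcal E_n$ be the event that $X$ has no jump in these layers up to time $t$, so that $\P(\mathcal E_n)=\e^{-\lambda_nt}$. Let $d_n\sim l_{n-1}^2$ be the integral of $z\,\pi(\rd z)$ over the small jumps of these layers and all the large jumps. Let $Z^n$ be the compensated sum of the small jumps of the layers $k\ge n$. On $\mathcal E_n$ we have:
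\[
X_t=-d_nt+Z^n_t+L_t,
\]
where $L_t\in\{0\}\cup[y_n,\infty)$ is the sum of the large jumps. The jumps of $Z^n$ are at most $2l_n^{-4}$, and $\operatorname{Var}(Z^n_t)\le5t\,l_n^{-2}$. Since $\e^x-1-x\le x^2$ on $[-1,1]$, we get $\E[\e^{\pm2l_nZ_t^n}]\le\e^{20t}$. Hence:
\begin{equation}\label{eq:chernoff}
\P(|Z^n_t|\ge1)\le2\e^{20t-2l_n}.
\end{equation}

\medskip\noindent\emph{Step 2: the density is continuous.}
Let $K_n$ be the number of jumps in layer $n$ up to time $t$. Decompose according to the first layer which has jumped. By the Mecke formula, $X_t$ has the density $p_t=\sum_np_{t,n}$, where:
\begin{equation}\label{eq:ptn}
p_{t,n}(x)=t\,\E\Big[\frac{\pi_n(x-X_t)}{1+K_n};\ \mathcal E_n\Big].
\end{equation}
As $X_t$ has no atom, each $p_{t,n}(x)$ is continuous in $(t,x)$ by dominated convergence.

Let $|x|\le1$ and $1/n\le t\le n$. On $\mathcal E_n$, if $z=x-X_t$ lies in $\supp\pi_n$, then $Z^n_t=x+d_nt-(z+L_t)$ with $z+L_t\in[0,1]\cup[y_n,\infty)$. So either $Z_t^n\ge d_n/n-2\ge1$, or $Z_t^n\le1+nd_n-y_n\le-1$. By~\eqref{eq:chernoff}, $p_{t,n}(x)\le2n\,l_n^6\,\e^{20n-l_n}$, which is summable. Thus $p$ is continuous on $(0,\infty)\times[-1,1]$. By~\eqref{eq:density}, $\sigma$ has the continuous density $f(t)=p_t(0)/t$.

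\medskip\noindent\emph{Step 3: the spikes.}
Set $s_n=y_n/d_n\sim2n$ and $j_n=\lfloor l_n^6s_n\rfloor$, and define:
\[
B_n=\big\{t:\ d_{n+1}t-y_n-j_nz_n\in[\eta_n/4,\,3\eta_n/4]\big\}.
\]
This interval has length $\eta_n/(2d_{n+1})$. Since $d_{n+1}=d_n+l_n^6(z_n+w_n/2)$, we have $d_{n+1}s_n-y_n-j_nz_n=O(z_n)$. Hence $t-s_n=O(l_n^{-6})$ uniformly on $B_n$. In particular, $l_n^6t-j_n=O(1)$ and $\lambda_n(t-s_n)\to0$.

For $t\in B_n$, consider the following four independent events.
\begin{itemize}
\item The event $\mathcal E_n$. Its probability is equivalent to $\e^{-\lambda_ns_n}$.
\item There is no large jump in the layers $k\ge n$. Its probability tends to $1$.
\item There are exactly $j_n$ small jumps in layer $n$. By Stirling's formula, its probability is at least $c\,j_n^{-1/2}$ for a constant $c>0$.
\item $|Z^{n+1}_t|\le\eta_n/8$. By Chebyshev's inequality, its probability tends to $1$.
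\end{itemize}
Since $j_nw_n\le\eta_n/8$, on their intersection we have $-X_t\in[y_n,y_n+\eta_n]$, and thus $\pi_n(-X_t)=1/(l_n\eta_n)$. As $j_n=O(nl_n^6)$, formula~\eqref{eq:ptn} gives $f(t)\ge l_n^{-11}\eta_n^{-1}\e^{-\lambda_ns_n}$ on $B_n$. Therefore:
\begin{equation}\label{eq:spike}
\mu(B_n)\ge l_n^{-14}\,\e^{-\lambda_ns_n}.
\end{equation}

\medskip\noindent\emph{Step 4: the height.}
Let $A$ be the union of the supports of the layers $k<n$. In the pruning decomposition, let $K$ be the number of grafted forests. The pruned tree has mass at most $\sigma$. So the Mecke formula and~\eqref{eq:kendall} give:
\begin{align*}
\N[K\ge1,\ \sigma\in B_n]&\le\N[K;\ \sigma\in B_n]\le\int_A\pi(\rd z)\,U_z(B_n)\\
&\le|B_n|\,\max_{k<n}\|\pi_k\|_\infty\le l_n^2\,\e^{-l_n/2}.
\end{align*}
This is $o(\mu(B_n))$ by~\eqref{eq:spike}, because $\lambda_ns_n=O(n(\log l_n)^6)$.

Next, let $c_n(h)=\N^{\psi_A}[\bH>h]$. By~\eqref{eq:prune} and~\eqref{eq:spike}:
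\[
\N[K=0,\ \bH>h,\ \sigma\in B_n]\le2\e^{-\lambda_ns_n}c_n(h)\le2\,l_n^{14}\,c_n(h)\,\mu(B_n).
\]
We have $\psi_A\ge\psi$, and by convexity $\psi_A(\lambda)\ge\lambda\int_Az\,\pi(\rd z)\ge l_{n-1}^2\lambda$. Together with~\eqref{eq:grey}, this yields:
\[
h=\int_{c_n(h)}^\infty\frac{\rd\lambda}{\psi_A(\lambda)}\le\frac1{l_{n-1}^2}\,\log_+\!\Big(\frac1{z_nc_n(h)}\Big)+\frac h2\cdot
\]
So $c_n(h)\le l_n^4\,\e^{-hl_{n-1}^2/2}=l_n^{4-hl_{n-1}/2}=o(l_n^{-14})$. This proves~\eqref{eq:collapse}. \qed

\begin{thebibliography}{99}

\bibitem{AD09} R.~Abraham and J.-F.~Delmas. Williams' decomposition of the L\'evy continuum random tree and simultaneous extinction probability for populations with neutral mutations. \emph{Stochastic Process. Appl.}, 119, 2009.

\bibitem{AD12} R.~Abraham and J.-F.~Delmas. A continuum-tree-valued Markov process. \emph{Ann. Probab.}, 40, 2012.

\bibitem{AD14} R.~Abraham and J.-F.~Delmas. Local limits of conditioned Galton-Watson trees: the condensation case. \emph{Electron. J. Probab.}, 19, 2014.

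\bibitem{AD26} R.~Abraham and J.-F.~Delmas. Coupling some conditioned L\'evy trees with the Kesten tree. arXiv:2607.01877, 2026.

\bibitem{ADH} R.~Abraham, J.-F.~Delmas and P.~Hoscheit. A note on the Gromov-Hausdorff-Prokhorov distance between (locally) compact metric measure spaces. \emph{Electron. J. Probab.}, 18, 2013.

\bibitem{ADN} R.~Abraham, J.-F.~Delmas and M.~Nassif. Conditioning (sub)critical L\'evy trees by their maximal degree: decomposition and local limit. arXiv:2211.02317, 2022.

\bibitem{ADV} R.~Abraham, J.-F.~Delmas and G.~Voisin. Pruning a L\'evy continuum random tree. \emph{Electron. J. Probab.}, 15, 2010.

\bibitem{Bertoin} J.~Bertoin. \emph{L\'evy processes}. Cambridge University Press, 1996.

\bibitem{BGT} N.~H.~Bingham, C.~M.~Goldie and J.~L.~Teugels. \emph{Regular variation}. Cambridge University Press, 1987.

\bibitem{DZ} A.~Dembo and O.~Zeitouni. \emph{Large deviations techniques and applications}. Springer, second edition, 1998.

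\bibitem{Duquesne} T.~Duquesne. Continuum random trees and branching processes with immigration. \emph{Stochastic Process. Appl.}, 119, 2009.

\bibitem{DLG02} T.~Duquesne and J.-F.~Le~Gall. Random trees, L\'evy processes and spatial branching processes. \emph{Ast\'erisque}, 281, 2002.

\bibitem{DLG05} T.~Duquesne and J.-F.~Le~Gall. Probabilistic and fractal aspects of L\'evy trees. \emph{Probab. Theory Related Fields}, 131, 2005.

\bibitem{He} X.~He. Local convergence of critical random trees and continuous-state branching processes. \emph{J. Theoret. Probab.}, 35, 2022. arXiv:1503.00951.

\bibitem{Janson} S.~Janson. Simply generated trees, conditioned Galton-Watson trees, random allocations and condensation. \emph{Probab. Surv.}, 9, 2012.

\bibitem{JS} T.~Jonsson and S.~\"O.~Stef\'ansson. Condensation in nongeneric trees. \emph{J. Stat. Phys.}, 142, 2011.

\bibitem{Kesten} H.~Kesten. Subdiffusive behavior of random walk on a random cluster. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 22, 1986.

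\bibitem{KM} I.~Kortchemski and C.~Marzouk. Random L\'evy looptrees and L\'evy maps. arXiv:2402.04098, 2024.

\bibitem{Neveu} J.~Neveu. Sur le th\'eor\`eme ergodique de Chung-Erd\H os. \emph{C. R. Acad. Sci. Paris}, 257, 1963.

\bibitem{Orey} S.~Orey. On continuity properties of infinitely divisible distribution functions. \emph{Ann. Math. Statist.}, 39, 1968.

\bibitem{Sato} K.~Sato. \emph{L\'evy processes and infinitely divisible distributions}. Cambridge University Press, 1999.

\bibitem{Stone} C.~Stone. Ratio limit theorems for random walks on groups. \emph{Trans. Amer. Math. Soc.}, 125, 1966.

\bibitem{WX1} H.~Wu and W.~Xu. Large excursions of reflected L\'evy processes: local asymptotics. arXiv:2610.35750, 2026.

\bibitem{WX2} H.~Wu and W.~Xu. Local limit theorems for heavy-tailed L\'evy processes with negative drift. arXiv:2611.03385, 2026.

\end{thebibliography}

\medskip
\begin{center}\textbf{Index of notation}\end{center}
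\begin{itemize}[leftmargin=*]
\item $\theta^*$, $\psi_*$, $\alpha_*$, $\gamma$: minimizer of $\psi$ and associated quantities, see~\eqref{eq:star}.
\item $\ck$, $\wck_h$, $S_h$: Kesten tree, its part grafted on $[0,h]$, and the mass of that part.
\item $\ck^*$, $\cc_M$: limit tree, and condensation tree with top vertex reduced to size $M$.
\item $\xi$, $\xi^*$, $\Sigma$, $\Omega_\delta$, $\eps_\delta$, $\LIM$: see Section~\ref{sec:strong}.
\item $\P_y$, $\nu_y$: law of a forest of size $y$, and law of its mass.
\item $\mu$, $f$: law of $\sigma$ under $\N^{\psi_*}$, and its density.
\item $\omega(r)=\mu([r,r+1])$, $\chi=f/\omega$, $U(\rd r)=r\mu(\rd r)$, $U_y=U*\nu_y$.
\item $\N_r$, $\ctm_r$: conditional law given $\sigma=r$, and a tree with this law.
\end{itemize}

\end{document}
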